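\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Measure density and extension: a short proof]{Measure density and extension of Besov and Triebel--Lizorkin functions: a short proof by trimmed means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heikkinen, Ihnatsyeva and Tuominen proved that a measure density condition characterizes the extension domains for the Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin spaces with $0<s<1$, $0<p<\infty$, $0<q\le\infty$. We give a short proof for this whole range, in every doubling metric measure space. The extension is a trimmed mean given by one formula, and its boundedness rests on one pointwise estimate. The converse uses one test function and the triangle inequality along four points. The only results we quote are Lebesgue's density theorem and the scalar Hardy--Littlewood maximal theorem.
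\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space with a Borel regular measure $\mu$ that is \emph{doubling}:
\[
0<\mu(B(x,2r))\le D\,\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).
\]
Balls are open, and a \emph{domain} is a nonempty open connected set. A measurable set $S\subset X$ satisfies the \emph{measure density condition} if, for some $c_m>0$,
\begin{equation}\label{MD}
\mu(S\cap B(x,r))\ge c_m\,\mu(B(x,r))\qquad(x\in S,\ 0<r\le1).
\end{equation}

Throughout, $0<s<1$, $0<p<\infty$ and $0<q\le\infty$. Following \cite{KYZ}, a sequence $g=(g_k)_{k\in\Z}$ of measurable functions $S\to[0,\infty]$ is a \emph{fractional $s$-gradient} of $u\colon S\to\R$ if, for all $x,y\in S$ outside a null set,
\begin{equation}\label{grad}
|u(x)-u(y)|\le d(x,y)^s\,(g_k(x)+g_k(y))\qquad\text{whenever }2^{-k-1}\le d(x,y)<2^{-k}.
\end{equation}
We say \emph{gradient} for short. When a gradient is given, we set $g_k=\infty$ on the null set, so that \eqref{grad} holds for all $x,y\in S$. Let $\|g\|_Y$ denote one of
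\[
\big\|\,\|(g_k)_k\|_{\ell^q}\big\|_{L^p}\qquad\text{and}\qquad \big\|(\|g_k\|_{L^p})_k\big\|_{\ell^q},
\]
and put $\|u\|_{\A(S)}=\|u\|_{L^p(S)}+\inf\|g\|_Y$, with the infimum over all gradients of $u$. The first choice gives the Haj\l asz--Triebel--Lizorkin space $\A=M^s_{p,q}$, and the second the Haj\l asz--Besov space $\A=N^s_{p,q}$. A domain $\Omega$ is an \emph{$\A$-extension domain} if, for some $K$, every $u\in\A(\Omega)$ has an extension $v$ with $\|v\|_{\A(X)}\le K\|u\|_{\A(\Omega)}$.

\begin{theorem}\label{ext}
Let $S\subset X$ be measurable and satisfy \eqref{MD}. There is an operator $E$, independent of $s,p,q$, such that $Eu|_S=u$ and
\[
\|Eu\|_{\A(X)}\le C\|u\|_{\A(S)}
\]
for both $\A=M^s_{p,q}$ and $\A=N^s_{p,q}$. The constant $C$ depends only on $c_m,D,s,p,q$.
\end{theorem}

\begin{theorem}\label{nec}
If a domain $\Omega\subset X$ is an $M^s_{p,q}$- or an $N^s_{p,q}$-extension domain for some $s,p,q$, then it satisfies \eqref{MD}.
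\end{theorem}

Thus, for a domain, \eqref{MD} is equivalent to the extension property for one, or for all, of the spaces $M^s_{p,q}$, and likewise for $N^s_{p,q}$.

\subsection*{Previous work}
These are the main results of Heikkinen, Ihnatsyeva and Tuominen \cite[Theorems 1.2 and 1.3]{HIT}, who prove Theorem~\ref{nec} for geodesic, Ahlfors $Q$-regular $X$. They built on work of Haj\l asz, Koskela and Tuominen \cite{HKT} and Shvartsman \cite{Sh} on the Haj\l asz--Sobolev spaces $M^{1,p}$, and of Zhou \cite{Zh} on the case $p=q$ in $\R^n$.

Their proof of Theorem~\ref{ext} glues medians with a Whitney partition of unity. It treats four positions of a pair of points, using chains of balls and Sobolev--Poincar\'e inequalities, and then applies the Fefferman--Stein inequality. Their proof of Theorem~\ref{nec} treats $sp<Q$, $sp=Q$ and $sp>Q$ separately for each of the two scales of spaces. It uses an interpolation theorem, Lorentz and H\"older embeddings, a Hausdorff content estimate and the John--Nirenberg inequality.

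The most general version we know is due to Alvarado, Yang and Yuan \cite{AYY}. It removes the geodesic and regularity assumptions, and also covers quasi-metric spaces and locally uniformly perfect sets, which we do not consider. Its proof again rests on Whitney decompositions, medians and embedding theorems. Recently Eriksson-Bique, Mishra and Taipalus \cite{EMT} revisited the case of $M^{1,p}$. They extend by the Whitney construction with its four cases. They obtain measure density by selecting a good ball and applying a Sobolev--Poincar\'e inequality to the extension of a cutoff function \cite[Lemma 9]{EMT}.

\subsection*{What is new}
The statements above are known; the contribution is the proof in Sections~\ref{sec:scale}--\ref{sec:nec}. It treats both scales of spaces and all parameters together. There are three simplifications.
\begin{enumerate}
\item We replace medians by a \emph{trimmed mean}. Like a median, it needs no integrability and ignores small sets. Unlike a median, it satisfies a Lipschitz estimate with respect to the underlying measure. So nothing has to be glued: there is no Whitney covering, partition of unity, chain of balls or Poincar\'e inequality.
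\item At each point we average against a single measure, the same for every index $k$. So Minkowski's inequality replaces the Fefferman--Stein inequality.
\item In the converse, the triangle inequality along four points replaces all embedding theorems. No dimension $Q$ appears.
\end{enumerate}
We quote only Lebesgue's density theorem and the boundedness of the Hardy--Littlewood maximal operator $\M$ on $L^r(X)$ for $r>1$, with norm depending only on $r$ and $D$ \cite[Theorems 1.8 and 2.2]{He}.

Some ingredients are borrowed. Our averaging measures are of the kind used for linear Lipschitz extension by Bru\`e, Di Marino and Stra \cite[Section 4.1]{BDS}; see also \cite{BB,LN}. Trimmed means are classical in robust statistics \cite{Hu}. The sequence $g^*$ below is a frequency envelope in the sense of Tao \cite{Ta}. The idea of selecting one good ball in Section~\ref{sec:nec} is from \cite{EMT}.

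Section~\ref{sec:comp} is not needed for the two theorems. It recovers two further statements of \cite{HIT}: the version for classical Besov spaces, and the existence of a linear extension when $p$ is not too small.

\section{One scale at a time}\label{sec:scale}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $D,s,p,q$ and on $c_m$ or $K$, whichever is assumed. When the points are clear we abbreviate $d=d(x,y)$. Put
\[
t=\tfrac12\min\{p,q\},\qquad \eps=\min\{s,1-s\}.
\]
Since $\min\{1,a\}=a^s\min\{a^{-s},a^{1-s}\}$ for $a>0$, we have, for $j,k\in\Z$,
\begin{equation}\label{elem}
\min\{1,2^jd\}\le 2\,(2^jd)^s\,2^{-\eps|j-k|}\qquad\text{if }2^{-k-1}\le d<2^{-k}.
\end{equation}

We say that a measurable function $h\colon S\to[0,\infty]$ \emph{controls $u$ at scale $r$} on $S$ if
\[
|u(x)-u(y)|\le\Big(1+\frac{d(x,y)}r\Big)(h(x)+h(y))\qquad\text{for all }x,y\in S.
\]
For a sequence $g$ of nonnegative measurable functions, let $g^*_k=\sup_{j\in\Z}2^{-\eps|j-k|}g_j$.

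\begin{lemma}\label{env}
We have $\|g^*\|_Y\lesssim\|g\|_Y$. If $g$ is a gradient of $u$ on a measurable set $S$, then $2^{1-ks}g_k^*$ controls $u$ at scale $2^{-k}$ on $S$, for every $k\in\Z$.
\end{lemma}

\begin{proof}
We have $(g_k^*)^t\le\sum_{i\in\Z}2^{-\eps t|i|}g_{k+i}^t$. The first claim follows from the triangle inequality in the normed space $L^{p/t}(\ell^{q/t})$ or $\ell^{q/t}(L^{p/t})$. For the second, if $2^{-j-1}\le d<2^{-j}$, then
\[
d^sg_j\le 2^{-js}2^{\eps|j-k|}g_k^*\le 2^{-ks}\max\{1,2^{k-j}\}\,g_k^*\le 2^{1-ks}(1+2^kd)\,g_k^*.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ext}}\label{sec:ext}

Let $S\neq\emptyset$ satisfy \eqref{MD}, and let $u\colon S\to\R$ be measurable. By \eqref{MD} and doubling, $S$ has positive lower density at every point of $\overline S$. Lebesgue's density theorem therefore gives $\mu(\overline S\setminus S)=0$. Put
\[
\delta(x)=\dist(x,S),\qquad U=\{0<\delta<1\},\qquad V=S\cup U.
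\]

\subsection*{The trimmed mean}
Let $\varphi(a)=\min\{1,(3a-1)_+\}$. This function is $3$-Lipschitz, equals $0$ for $a\le\frac13$, and equals $1$ for $a\ge\frac23$. For a probability measure $\nu$ on the measurable subsets of $S$, define
\[
T(\nu)=\int_\R\Big(\varphi\big(\nu\{u>\lambda\}\big)-\one_{\{\lambda<0\}}\Big)\,d\lambda .
\]
This is the mean of $u$ after the top and bottom thirds of its distribution are discarded. Write $\|\nu-\nu'\|=\sup_Z|\nu(Z)-\nu'(Z)|$.

\begin{lemma}\label{trim}
Let $I$ be a compact interval with $\nu\{u\in I\}\ge\frac23$. Then $T(\nu)\in I$. If also $\nu'\{u\in I\}\ge\frac23$, then $|T(\nu)-T(\nu')|\le3\,\|\nu-\nu'\|\,|I|$.
\end{lemma}

\begin{proof}
Let $I=[a,b]$. Then $\varphi(\nu\{u>\lambda\})$ equals $1$ for $\lambda<a$ and $0$ for $\lambda\ge b$. Hence
\[
T(\nu)=a+\int_a^b\varphi\big(\nu\{u>\lambda\}\big)\,d\lambda,
\]
which gives both claims. Since such an $I$ always exists, this also shows that $T(\nu)$ is well defined.
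\end{proof}

\subsection*{The operator}
For $x\in S$, let $\nu_x$ be the Dirac mass at $x$. For $x\in U$, let $\nu_x$ be the probability measure $\kappa_x\,d\mu$ on $S$, where
\[
\kappa_x=\frac{w_x}{W_x},\qquad w_x(z)=\big(3\delta(x)-d(x,z)\big)_+,\qquad W_x=\int_Sw_x\,d\mu .
\]
In both cases $\nu_x$ is concentrated on $\{z\in S:d(x,z)\le3\delta(x)\}$. Define
\[
F(x)=T(\nu_x)\quad(x\in V),\qquad\qquad
Eu=\begin{cases}(1-\delta)F&\text{on }V,\\ 0&\text{on }X\setminus V.\end{cases}
\]
By Lemma~\ref{trim}, $Eu=F=u$ on $S$. Changing $u$ on a null set does not change $Eu$ off that set.

\begin{lemma}\label{ker}
For $x\in U$, let $B_x=B(x,5\delta(x))$. Then $\kappa_x\lesssim\one_{B_x}/\mu(B_x)$. For distinct $x,y\in V$,
\[
\|\nu_x-\nu_y\|\lesssim\frac{d(x,y)}R,\qquad\text{where }R=d(x,y)+\delta(x)+\delta(y).
\]
\end{lemma}

\begin{proof}
Given $x\in U$, choose $x'\in S$ with $d(x,x')<\frac32\delta(x)$. On $B(x',\delta(x))$ we have $w_x\ge\delta(x)/2$. So \eqref{MD} and doubling give $W_x\gtrsim\delta(x)\mu(B_x)$, and the first claim follows.

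If $d\ge\delta(x)/2$, then $R\le6d$ and the second claim is trivial. Let $d<\delta(x)/2$. Then $x,y\in U$ and $\frac12\delta(x)<\delta(y)<\frac32\delta(x)$. Thus $w_y$ vanishes off $B_x$, and $\kappa_y\lesssim\one_{B_x}/\mu(B_x)$ by doubling. Also $|w_x-w_y|\le4d\,\one_{B_x}$, so $|W_x-W_y|\le4d\,\mu(B_x)$. Hence
\begin{equation}\label{kdiff}
|\kappa_x-\kappa_y|\le\frac{|w_x-w_y|+\kappa_y|W_x-W_y|}{W_x}\lesssim\frac d{\delta(x)}\,\frac{\one_{B_x}}{\mu(B_x)} .
\end{equation}
Integrate, and use $R\le3\delta(x)$.
\end{proof}

By Lemmas~\ref{trim} and~\ref{ker}, $F$ is continuous at each $x\in U$: take $I$ with $\nu_x\{u\in I\}>\frac23$. In particular, $Eu$ is measurable.

For measurable $f$ on $S$, put $Pf(x)=\big(\int|f|^t\,d\nu_x\big)^{1/t}$ for $x\in V$, and $Pf=0$ off $V$. On $S$ we have $Pf=|f|$. On $U$, the function $Pf$ is lower semicontinuous by Fatou's lemma, and $(Pf)^t\lesssim\M(|f|^t\one_S)$ by Lemma~\ref{ker}. We claim that
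\begin{equation}\label{Pbound}
\|Pf\|_{L^p(X)}\lesssim\|f\|_{L^p(S)}\qquad\text{and}\qquad\|(Pf_k)_k\|_Y\lesssim\|(f_k)_k\|_Y .
\end{equation}
The first bound is the maximal theorem in $L^{p/t}$. It implies the second directly for $Y=\ell^q(L^p)$. It also implies it for $Y=L^p(\ell^q)$, because Minkowski's inequality in $\ell^{q/t}$ gives $\|(Pf_k)_k\|_{\ell^q}\le P\big(\|(f_k)_k\|_{\ell^q}\big)$ pointwise.

By Chebyshev's inequality,
\begin{equation}\label{cheb}
\nu_x\big\{|f|\le3^{1/t}Pf(x)\big\}\ge\tfrac23\qquad(x\in V).
\end{equation}
In particular, $|F|\le3^{1/t}Pu$ on $V$, by Lemma~\ref{trim}.

\subsection*{The main estimate}

\begin{proposition}\label{main}
If $h$ controls $u$ at scale $r$ on $S$, then $C\,Ph$ controls $F$ at scale $r$ on $V$, where $C\lesssim1$.
\end{proposition}

\begin{proof}
Let $x,y\in V$ be distinct, and let $R$ be as in Lemma~\ref{ker}. We may assume that $H=Ph(x)+Ph(y)$ is finite. By \eqref{cheb}, the set
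\[
Z=\{z\in S:\ d(x,z)\le3R,\ h(z)\le3^{1/t}H\}
\]
has measure at least $\frac23$ for both $\nu_x$ and $\nu_y$. Since $h$ controls $u$, the set $u(Z)$ lies in a compact interval of length at most $2\cdot3^{1/t}(1+6R/r)H$. Lemmas~\ref{trim} and~\ref{ker} give
\[
|F(x)-F(y)|\lesssim\frac dR\Big(1+\frac Rr\Big)H\le\Big(1+\frac dr\Big)H.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ext}]
Let $g$ be a gradient of $u$. Take $x,y$ outside the null set $\overline S\setminus S$, with $2^{-k-1}\le d<2^{-k}$. If $x,y\in V$, then
\[
|Eu(x)-Eu(y)|\le|F(x)-F(y)|+\min\{1,d\}\,|F(x)|.
\]
If $x\in V$ and $y\notin V$, then $\delta(y)\ge1$, and the same bound holds without the first term. By Lemma~\ref{env} and Proposition~\ref{main} with $r=2^{-k}$, the first term is $\lesssim d^s(Pg_k^*(x)+Pg_k^*(y))$. By \eqref{elem} with $j=0$, the second is $\lesssim d^s2^{-\eps|k|}Pu(x)$. So a constant multiple of
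\[
\big(Pg_k^*+2^{-\eps|k|}Pu\big)_{k\in\Z}
\]
is a gradient of $Eu$. Also $|Eu|\lesssim Pu$. By \eqref{Pbound} and Lemma~\ref{env}, $\|Eu\|_{\A(X)}\lesssim\|u\|_{L^p(S)}+\|g\|_Y$. Take the infimum over $g$.
\end{proof}

\section{Proof of Theorem \ref{nec}}\label{sec:nec}

If $\Omega$ is a single point, it has positive measure because it is open, and \eqref{MD} is trivial. Otherwise, let $x\in\Omega$, and let $\rho\le1$ be an integer power of $2$ with $4\rho<\diam\Omega$. We prove that
\begin{equation}\label{goal}
\mu(\Omega\cap B(x,\rho))\gtrsim\mu(B(x,\rho)).
\end{equation}
By doubling, this gives \eqref{MD}, with a constant that also depends on $\min\{1,\diam\Omega\}$.

\smallskip\noindent\emph{Step 1: a good ball.}
Since $\Omega$ is connected, there is $x'\in\Omega$ with $d(x,x')=2\rho$. The balls $B(x,\rho)$ and $B(x',\rho)$ are disjoint. Let $z\in\{x,x'\}$ be the centre of one that meets $\Omega$ in the smaller measure, and put $m(a)=\mu(\Omega\cap B(z,a))>0$ for $a>0$. Both balls lie in $B(z,3\rho)$, so $m(3\rho)\ge2m(\rho)$.

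Since $\Omega$ contains a ball around $z$, doubling shows that $(2D)^jm(2^{-j}\rho)\to\infty$ as $j\to\infty$. Choose an integer $j\ge0$ minimizing this quantity, and put $a=2^{-j}\rho$. Then
\begin{equation}\label{good}
m(a/2)\ge\frac{m(a)}{2D},\qquad m(3a)\ge2m(a),\qquad m(\rho)\ge D^jm(a).
\end{equation}
These follow by comparing $j$ with $j+1$, $j-1$ and $0$, respectively; for $j=0$ the middle inequality was shown above. It now suffices to prove
\begin{equation}\label{goal2}
m(a)\gtrsim\mu(B(z,a)),
\end{equation}
because then $\mu(\Omega\cap B(x,\rho))\ge m(\rho)\gtrsim D^j\mu(B(z,a))\ge\mu(B(z,\rho))\gtrsim\mu(B(x,\rho))$.

\smallskip\noindent\emph{Step 2: a test function.}
On $\Omega$, let $u=\min\{1,(2-2d(z,\cdot)/a)_+\}$. This function is $2/a$-Lipschitz, equals $1$ on $\Omega\cap B(z,a/2)$, and vanishes off $B(z,a)$. Write $a=2^{-l}$. By \eqref{elem}, the sequence $(4a^{-s}2^{-\eps|k-l|}\one_{B(z,a)})_k$ is a gradient of $u$ on $\Omega$. As $a\le1$, it follows that $u$ has an extension $v$ with $\|v\|_{\A(X)}^p\lesssim a^{-sp}m(a)$.

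Let $\eta\le1$ be an integer power of $2$. For both choices of $Y$ we have $\|g_k^*\|_{L^p}\le\|g^*\|_Y$. So Lemma~\ref{env} provides a function $h$ that controls $v$ at scale $\eta a$ on $X$ and satisfies
\begin{equation}\label{hbound}
\int_Xh^p\,d\mu\le C_0\,\eta^{sp}\,m(a),
\end{equation}
where $C_0$ depends only on $D,K,s,p,q$. Fix $\eta$, depending only on these constants, so that $8^pC_0\eta^{sp}<1/(2D)$.

\smallskip\noindent\emph{Step 3: four points.}
By Chebyshev's inequality, $\mu\{h\ge\frac18\}<m(a)/(2D)$. By \eqref{good}, each of the sets $\{v=0\}$ and $\{v=1\}$ meets $B(z,3a)$ in measure at least $m(a)/(2D)$. So there are $x_0,x_1\in B(z,3a)$ with $v(x_i)=i$ and $h(x_i)<\frac18$.

Take any $y_0\in B(x_0,\eta a)$ and $y_1\in B(x_1,\eta a)$. Then $d(y_0,y_1)\le8a$. The triangle inequality along $x_0,y_0,y_1,x_1$ gives
\begin{align*}
1&\le2\big(h(x_0)+h(y_0)\big)+\frac9\eta\big(h(y_0)+h(y_1)\big)+2\big(h(y_1)+h(x_1)\big)\\
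&\le\frac12+\frac{11}\eta\big(h(y_0)+h(y_1)\big).
\end{align*}
Hence $h\ge\eta/44$ on the whole of one of the two balls $B(x_i,\eta a)$. Since $\eta$ is fixed, \eqref{hbound} and doubling give $m(a)\gtrsim\mu(B(x_i,\eta a))\gtrsim\mu(B(z,a))$. This is \eqref{goal2}, and Theorem~\ref{nec} is proved.\qed

\section{Two complements}\label{sec:comp}

\subsection{Classical Besov spaces}
For measurable $S\subset\R^n$, let
\[
\omega(u,r)=\sup_{|\xi|\le r}\|u(\cdot+\xi)-u\|_{L^p(S\cap(S-\xi))},\qquad
\|u\|_{B^s_{p,q}(S)}=\|u\|_{L^p(S)}+\|r^{-s}\omega(u,r)\|_{L^q((0,1),\,dr/r)}.
\]

\begin{corollary}[{\cite[Theorem 1.4]{HIT}}]
For each $s,p,q$, a domain $\Omega\subset\R^n$ is a $B^s_{p,q}$-extension domain if and only if it satisfies \eqref{MD}.
\end{corollary}

\begin{proof}
We use a standard comparison of norms; compare \cite{GKZ}. Since $\omega(u,\cdot)$ is nondecreasing and $\omega(u,r)\lesssim\|u\|_{L^p}$, the Besov norm is comparable to $\|u\|_{L^p}+\|(2^{ks}\omega(u,2^{-k}))_{k\in\Z}\|_{\ell^q}$. For any gradient $g$ of $u$, Lemma~\ref{env} gives $2^{ks}\omega(u,2^{-k})\lesssim\|g_k^*\|_{L^p}$. So $N^s_{p,q}(S)$ embeds boundedly in $B^s_{p,q}(S)$, for every $S$.

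Suppose that $S$ satisfies \eqref{MD}. Put $g_k=2^{ks}|u|$ for $k<0$, and
\[
g_k(x)=2^{ks}\Big(2^{kn}\int_{S\cap B(x,2^{1-k})}|u(x)-u(z)|^p\,dz\Big)^{1/p}\qquad\text{for }k\ge0.
\]
A constant multiple of $g$ is a gradient of $u$. For $k<0$ this is clear. For $k\ge0$, average the inequality $|u(x)-u(y)|^p\lesssim|u(x)-u(z)|^p+|u(y)-u(z)|^p$ over $z\in S\cap B(x,2^{-k})$. By Fubini's theorem, $\|g_k\|_{L^p}\lesssim2^{ks}\omega(u,2^{1-k})$ for $k\ge0$. So $B^s_{p,q}(S)=N^s_{p,q}(S)$ with comparable norms. This applies in particular to $S=\R^n$.

Sufficiency now follows from Theorem~\ref{ext}. Conversely, these comparisons show that every $B^s_{p,q}$-extension domain is an $N^s_{p,q}$-extension domain, so Theorem~\ref{nec} applies.
\end{proof}

\subsection{A linear extension}
Let $Q>0$ be such that $\mu(B(x,\lambda r))\le C_Q\lambda^Q\mu(B(x,r))$ for all balls and all $\lambda\ge1$. Any positive $Q\ge\log_2D$ will do. Constants may now also depend on $Q$ and $C_Q$. The following is stated in \cite{HIT} with the details left to the reader, and appears in \cite[Theorem 1.1]{AYY} for $p,q>Q/(Q+s)$.

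\begin{proposition}
If $p>Q/(Q+s)$, then for every $0<q\le\infty$ the operator in Theorem~\ref{ext} can be taken linear: replace $F$ by $L(x)=\int u\,d\nu_x$.
\end{proposition}

\begin{proof}
Everything above remains valid for a smaller $\eps>0$. Choose such an $\eps$, and $0<\tau<p$, so that $\beta=Q/\tau-s+\eps$ lies in $(0,Q)$. Let $g$ be a gradient of $u$ with $\|g\|_Y<\infty$, extended by zero off $S$. For $j\in\Z$, put
\[
U_j=U\cap\{2^{-j-1}\le\delta<2^{-j}\},\qquad f_j=\one_{U_j}\big(\M((g_j^*)^\tau)\big)^{1/\tau}.
\]
The maximal theorem in $L^{p/\tau}$ and Lemma~\ref{env} give $\|f\|_Y\lesssim\|g\|_Y$. For $Y=L^p(\ell^q)$ we use here that the $U_j$ are disjoint, so that $\|(f_j)_j\|_{\ell^q}^\tau\le\M(\sup_j(g_j^*)^\tau)$.

We claim that for each $x\in U_j$ there is $c_x\in\R$ with
\begin{equation}\label{poinc}
\frac1{\mu(B_x)}\int_{S\cap B_x}|u-c_x|\,d\mu\lesssim2^{-js}\Lambda,\qquad
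\Lambda:=\Big(\frac1{\mu(B_x)}\int_{2B_x}(g_j^*)^\tau\,d\mu\Big)^{1/\tau}.
\end{equation}
Note that $\Lambda<\infty$ and $\Lambda\lesssim f_j(x)$. We use a chaining argument in the spirit of Haj\l asz \cite{Ha}. Any subset of $S\cap2B_x$ of measure $\gtrsim2^{-iQ}\mu(B_x)$ contains a point $z_i$ with $g_j^*(z_i)\lesssim2^{iQ/\tau}\Lambda$. Choose such a point $z_0\in S\cap B_x$, and put $c_x=u(z_0)$.

Let $n\ge1$, and let $Z\subset S\cap B_x$ be measurable with $\mu(Z)\ge2^{-nQ}\mu(B_x)$. Choose such a point $z_n\in Z$ and then, using \eqref{MD}, such points $z_i\in S\cap B(z_n,2^{-j-i})$ for $0<i<n$. For $1\le i\le n$ we have $d(z_{i-1},z_i)\lesssim2^{-j-i}$ and $g^*_{j+i}\le2^{\eps i}g_j^*$. So Lemma~\ref{env} with $k=j+i$ gives $|u(z_i)-u(z_{i-1})|\lesssim2^{i\beta}2^{-js}\Lambda$. Summing, we get $|u(z_n)-c_x|\le C_12^{n\beta}2^{-js}\Lambda$ with $C_1\lesssim1$. As $Z$ was arbitrary,
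\[
\mu\big\{z\in S\cap B_x:|u(z)-c_x|>C_12^{n\beta}2^{-js}\Lambda\big\}<2^{-nQ}\mu(B_x).
\]
Since $\beta<Q$, summing over $n$ proves \eqref{poinc}.

Thus $L$ is well defined and linear in $u$. It is continuous on $U$ by \eqref{kdiff}, and $L=F=u$ on $S$. For $x\in U_j$, Lemma~\ref{ker} gives $\int|u-c_x|\,d\nu_x\lesssim2^{-js}f_j(x)$. This bounds $|L(x)-c_x|$, and also $|F(x)-c_x|$ by Chebyshev's inequality and Lemma~\ref{trim}. Hence
\begin{equation}\label{LF}
|L(x)-F(x)|\lesssim2^{-js}f_j(x)\le f_0^*(x).
\end{equation}
If moreover $y\in V$ and $d<\delta(x)/2$, then \eqref{kdiff} and \eqref{poinc} give
\[
|L(x)-L(y)|=\Big|\int_S(u-c_x)(\kappa_x-\kappa_y)\,d\mu\Big|\lesssim2^jd\;2^{-js}f_j(x).
\]
Use this bound, or its symmetric version, when $d<\frac12\max\{\delta(x),\delta(y)\}$, and use \eqref{LF} otherwise. For all $x,y\in V$ we obtain
\[
|L(x)-L(y)|\lesssim|F(x)-F(y)|+\sum_j\min\{1,2^jd\}\,2^{-js}\big(f_j(x)+f_j(y)\big).
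\]
If $2^{-k-1}\le d<2^{-k}$, the sum is at most $2d^s(f_k^*(x)+f_k^*(y))$, by \eqref{elem} and the disjointness of the $U_j$. The end of the proof of Theorem~\ref{ext} now applies to $L$, with $Pg_k^*+f_k^*$ in place of $Pg_k^*$ and $Pu+f_0^*$ in place of $Pu$. Since $\|f^*\|_Y\lesssim\|f\|_Y\lesssim\|g\|_Y$, the proposition follows.
\end{proof}

\end{document}
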